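# Two rhythms for the fast diverging trajectories of a digital reversal operation

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Subtract from an integer its digital reversal if the reversal is smaller, add it otherwise, and repeat. Almirantis and Li found trajectories of this map that diverge with a pattern repeating every 8 steps, and conjectured one universal rhythm for the middle digits. We prove that every trajectory gaining more than 11/24 of a digit per step is a length-8 trajectory. The same holds for every diverging trajectory that eventually stops losing digits. We list all of these trajectories. They have exactly two rhythms, so the conjectured one is not universal. Slower divergence is not excluded.

## Introduction

The 1089 trick consists of two steps, a subtraction of the digital reversal followed by an addition of it. Almirantis and Li (2024) turned the trick into a dynamical system on the positive integers:

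$$D_{i+1}=\begin{cases}D_i-rev(D_i)&\text{if } rev(D_i)<D_i,\\ D_i+rev(D_i)&\text{otherwise.}\end{cases}\tag{1}$$

A trajectory either falls into a cycle or *diverges* to infinity. Both behaviors also occur in Conway's RATS iteration (Guy, 1989), whose diverging sequences were studied by Shattuck and Cooper (2001). Chandler (2017) noticed apparently unbounded trajectories for the variant of Eq.(1) that sends palindromes to 0.

Write $(d)_L$ for $L$ copies of the digit $d$. Almirantis and Li (2024) showed that $109(9)_L989(0)_{L+2}$ returns after 8 steps with $L$ increased by 2. Meanwhile the middle digits (one or two, according to the parity of the length) follow the rhythm

$$98\to08\to8\to9\to99\to99\to9\to9.\tag{2}$$

They report this rhythm in all the diverging trajectories they found, and list it as the conjectured general behavior (Almirantis and Li, 2025, Conjecture 3.12 of the arXiv version). We know of no earlier proof that goes beyond explicit families.

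Let $D$ have digits $y_0y_1\cdots y_{n-1}$, read from the left. Put $x_i=y_{n-1-i}$, and let $\sigma_i\in\{+,0,-\}$ be the sign of $y_i-x_i$. We call $D$ **trapped** if $y_0-x_0=1$, none of $\sigma_1,\sigma_2,\sigma_3$ is $-$, and the first nonzero sign among $\sigma_2,\sigma_3,\dots$ is $+$.

**Theorem 1.** *Consider a diverging trajectory, and let $D_i$ have $n_i$ digits. The following are equivalent.*

- *(a) $n_i$ is eventually non-decreasing.*
- *(b) $\limsup n_i/i>11/24$.*
- *(c) Some $D_i$ is trapped.*
- *(d) For all large $i$, $D_i$ has the form $10(9)_KW(0)_L$ or $10(9)_KW(0)_L99$ for some word $W$, and $D_{i+8}$ is obtained by increasing $K$ and $L$ by 2.*

*When these hold, the middle digits eventually follow either Eq.(2) or its nines' complement*

$$01\to91\to1\to0\to00\to00\to0\to0.\tag{3}$$

Theorem 2 below lists all the limiting forms. Theorem 3 shows that the two rhythms are asymptotically equally common among trapped integers.

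## A second rhythm

Here are eight steps of Eq.(1), which can be checked by hand.

| $i$ | $D_i$ |
|---|---|
| 0 | 109999890 **01** 099998900 |
| 1 | 100099899 **91** 000998999 |
| 2 | 1099998900 **1** 0999989000 |
| 3 | 1090098910 **0** 0900989099 |
| 4 | 1099998900 **00** 1099890000 |
| 5 | 1099008999 **00** 1000890099 |
| 6 | 10999989000 **0** 10998900000 |
| 7 | 10998999099 **0** 10899900099 |
| 8 | 10999999890 **01** 09999890000 |

The last row is the first with two more 9s in front and two more 0s behind. Theorem 2 shows that this continues forever, so this diverging trajectory never takes up the rhythm of Eq.(2).

## Patterns of signs

Extend $\sigma$ by $+$ for $i<0$ and by $-$ for $i\ge n$. It is antisymmetric: $\sigma_{n-1-i}=-\sigma_i$.

A **block** is a maximal interval that begins and ends with the same nonzero sign and does not contain the opposite sign. The first and last blocks are half-lines, and the signs of the blocks alternate. A block $[p,r]$ has *start* $p$, *end* $r$ and *span* $r-p$. It is a *singleton* if its span is 0, and *long* if its span is at least 2. If the next block starts at $s$, the *gap* between them is $s-r$. The list of blocks is the **pattern** of $D$.

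Thus $D$ is trapped when $y_0-x_0=1$ and its first gap has $r\ge2$ and $s\ge4$.

Let $u_i=1$ if the last nonzero sign at or before $i$ is $+$. Let $w_i=1$ if the first nonzero sign at or after $i$ is $+$. Otherwise these are 0. Define digits $y'_i$ and $x'_i$ as follows.

- Suppose $j,\dots,j+m-1$ is a maximal run of consecutive starts, and the block before $j$ is $+$. Then $y'_j\cdots y'_{j+m}$ is $8(9)_m$ for odd $m$ and $9(0)_m$ for even $m$.
- Suppose $j,\dots,j+m-1$ is a maximal run of consecutive ends, and the block ending at $j$ is $+$. Then $x'_j\cdots x'_{j+m}$ is $(9)_m8$ for odd $m$ and $(9)_m0$ for even $m$.
- If the block named is $-$, use the nines' complement of the word.
- At all other positions, $y'_i=9u_i$ and $x'_i=9(1-w_i)$.

Eq.(4) below is Webster's (1995) identity; see also Almirantis and Li (2025) and Kolderup (2025).

**Lemma 1.** *Suppose $y_0-x_0=1$ and the first block ends at $r\ge1$. The next two steps are a subtraction that keeps the length and an addition. They give the $(n+1)$-digit integer*

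$$F=99\times(u_0u_1\cdots u_{n-2})_{10}.\tag{4}$$

*Its digits are $1,0,y'_2,\dots,y'_n$, and $x'_i=y'_{n-i}$.*

*Proof.* Nothing is borrowed from the leading column, so $E=D-rev(D)$ has $n$ digits, begins with 1 and ends with 9. An addition therefore follows.

In this proof only, set $u_{-1}=u_{-2}=0$. The column of weight $10^i$ borrows exactly when $u_i=1$, so its digit in $E$ is $x_i-y_i+10u_i-u_{i-1}$. Summing these digits with weights $10^{n-1-i}$ gives $rev(E)=F-E$, with $F$ as in Eq.(4).

Now $F=\sum_{i=0}^n(u_i-u_{i-2})10^{n-i}$. For $i\ge2$, a run of starts produces nonzero coefficients only at $j$ and $j+m$. If the preceding block is $+$, these are $-1$ and $(-1)^m$. If it is $-$, they are the negatives. Working from the right, the borrow arriving at position $j+m$ is $u_{j+m}$. This gives the stated words, the digit $9u_i$ between them, and the leading 10.

Reflection exchanges starts with ends and reverses signs, which gives $x'_i=y'_{n-i}$. ∎

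Let $\sigma'_i$ be the sign of $y'_i-x'_i$. The rules are unchanged if we exchange $+$ with $-$ and complement the digits. So the next lemma also holds with all signs exchanged.

**Lemma 2.** *Let $P=[p,r]$ be a long $+$ block. Choose the origin so that the next block is $M=[0,\ell]$, and let $g=-r$ be the gap. Then $\sigma'=+$ on $[p+2,r-1]$ and $\sigma'_r=0$. If $g\ge2$, then $\sigma'_{r+1}=+$ and $\sigma'=0$ on $[r+2,-1]$. One of four moves takes place.*

- ***A** ($g\ge2$, $\ell\ge1$). Here $\sigma'_0=-$. Also $\sigma'_1=+$ if $\ell=1$, and $\sigma'_1=0$ otherwise.*
- ***B** ($g\ge2$, $\ell=0$). Here $\sigma'_0=+$. We have $\sigma'_1=-$ exactly when the block after $M$ starts at 1 and is not a singleton. In that case $\sigma'_2=-$ if that block is $[1,2]$, and $\sigma'_2=0$ otherwise.*
- ***C** ($g=1$, $\ell\ge1$). Here $\sigma'_0=0$, and $\sigma'_1$ is as in A.*
- ***D** ($g=1$, $\ell=0$). Let $m$ be the length of the run of starts beginning at 0. If $m$ is even, $\sigma'_0=0$. If $m$ is odd, $\sigma'_0=-$ and the next nonzero sign is $+$. That sign is at position 1 when $m=1$.*

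*Proof.* Since $P$ is long, $y'=9$ on $[p+2,-1]$ and $x'=0$ on $[p+1,r-1]$. Moreover $r$ begins a run of ends, so $x'_r=9$, and 0 begins a run of starts.

Outside move D, the run of ends is $\{r\}$. Then $x'_{r+1}=8$, $x'=9$ on $[r+2,\ell-1]$, and $x'_\ell=0$. In A and C we have $y'_0y'_1=89$, which gives the claims.

In B we have $y'_0\ge8$ and $x'_0=0$. The digit $x'_1$ is 0 if $\{1\}$ is a block, and 1 otherwise. The digit $y'_1$ is 0 or 9 according as the run of starts has even or odd length. So $y'_1<x'_1$ exactly in the case stated. In that case $y'_2=0$, and $x'_2$ is 9 or 0 according as 2 is an end or not.

In D, the run of ends has length $m+1$ if the block starting at $m-1$ is a singleton, and length $m$ otherwise. In particular $x'_0=9$. For even $m$ we have $y'_0=9$. For odd $m$ we compare $y'_0\cdots y'_m=8(9)_m$ with $x'_0\cdots x'_m=(9)_m0$, or with $x'_0\cdots x'_{m-1}=(9)_{m-1}8$. The second alternative requires $m\ge3$. ∎

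Apply Lemma 2 to the first gap $(r,s)$ of a trapped integer. The start $s$ does not decrease. The end $r$ decreases by at most 1, and it increases when the gap is at least 2. So $r\ge2$ and $s\ge4$ are preserved.

The integer $F$ begins with 10 and ends with 00. Its signs agree with $\sigma'$ except for zeros at positions 1 and $n-1$, which lie inside the outer blocks. Hence **$F$ is trapped, and its pattern is that of $\sigma'$**. In particular a trapped integer diverges, and its length never drops.

## Walls and blinkers

We now follow a trapped integer, with time $\tau$ counting double steps. The length grows by 1 per unit of time, so the center advances by $1/2$. Two objects keep pace with it.

A **wall** is a gap whose endpoints $(r,s)$ repeat, up to translation, the moves C, A, A, A:

$$(-1,0)\to(-2,2)\to(-1,2)\to(0,2)\to(1,2).$$

Its sizes are 1, 4, 3, 2 in turn.

A **blinker**, named after the oscillator in Conway's Life, is a singleton that follows a long block and alternates between two phases. In phase I its left gap is 1 and it stays in place (move D). In phase II its left gap is at least 2 and it advances one place (move B).

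A block is **persistent** if it can be followed in time as long blocks $[p_\tau,r_\tau]$ of one sign, with $p_{\tau+1}\le p_\tau+2$ and $r_{\tau+1}\ge r_\tau-1$. The first block is persistent.

**Lemma 3.** *A persistent block satisfies $r_\tau\ge r_0+\tau/2-2$. Unless it becomes the last block, it is eventually followed by a wall, or by a blinker whose left gaps are 1 and 2.*

*Proof.* Take the block to be $+$, and let $M$ be the next block. By Lemma 2, move A sends $(r,s)$ to $(r+1,s)$, and move B sends $r$ to at least $s$.

At gap 1 there is either a *jump*, where $r$ increases by at least 2, or a *retreat*, where $r$ decreases by 1. The gap $g'$ after a retreat is at least 4 for move C, and at least 3 for move D with even $m$. For move D with odd $m$ it is 2, and move B comes next.

We first show that **after two consecutive A moves, $M$ is not a singleton**. Let $M=[0,\ell]$, and let $M'=[0,\ell']$ be its successor. Since $M'$ is not a singleton, $\ell\ge2$. Then $\sigma'_1=0$, so $\ell'\ge2$, and the second move gives $\sigma''_0=-$ and $\sigma''_1=0$.

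- If $\ell'\ge3$, then $\sigma''_2=-$.
- If $\ell'=2$, then $\sigma'_2=-$, which forces $\ell\ge3$ and so $\sigma'_3\ne+$. The gap after $M'$ is therefore at least 2. Lemma 2 applied to $M'$ gives $\sigma''_2=0$ and $\sigma''_3=-$.

This proves the claim.

Put $e=2r-\tau$. Move A raises $e$ by 1, and move B at gap $h$ raises it by at least $2h-1$. A jump raises it by at least 3, and a retreat lowers it by 3. An *episode* runs from one time with gap 1 to the next. There are three kinds.

1. It begins with a jump. Then $\Delta e\ge3$.
2. It is a retreat followed only by A moves. Then $g'\ge3$ and $\Delta e=g'-4$. By the claim, the next episode begins with move C.
3. It begins with a retreat and contains a move B, first at gap $h\ge2$. Then $\Delta e\ge-3+(g'-h)+(2h-1)\ge g'-2$.

Label each time with gap 1 by its move, C or D. The bounds give

$$\Delta e\ge0\ \ (\mathrm C\to\mathrm C),\qquad \Delta e\ge2\ \ (\mathrm C\to\mathrm D),\qquad \Delta e\ge-1\ \ (\mathrm D\to\mathrm C),\qquad \Delta e\ge0\ \ (\mathrm D\to\mathrm D).$$

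Let $\Psi=e$ at times C, and $\Psi=e-3/2$ at times D. Then $\Psi$ never decreases. It is unchanged only in the episode of a wall (C to C) or in that of a blinker with left gaps 1 and 2 (D to D).

Before the first episode $e$ only increases. So $e\ge2r_0-1$ at times with gap 1, and $e\ge2r_0-4$ at all times. This is the stated inequality.

Apply the inequality to the first block. By antisymmetry, all starts and ends stay within a bounded distance of the center. Hence $e$ is bounded above for every persistent block that does not become the last. Gap 1 must therefore recur, and the half-integer $\Psi$ is eventually constant. From then on the episodes are all those of a wall or all those of a blinker. ∎

A **link** is a block of span 2 between two singletons, with gap 1 on one side and gap 3 on the other.

**Lemma 4.** *The block after a wall is persistent. The block after a blinker is eventually either persistent, with left gaps alternating between 1 and 2, or a link to another blinker.*

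*Proof.* Let $M=[0,\ell]$ follow a wall. Only moves A and C occur. The value $\ell=1$ would produce a singleton or a jump, so $M$ is long. At move C its new start is 2, which forces $\ell\ge3$.

If $\ell\ge3$, the new block contains $\ell-1$. If $\ell=2$, the new block is long and starts at 0, so it also contains $\ell-1$. Thus $M$ is persistent.

Now take a $-$ blinker in phase II at position 0. It next appears as a singleton at 1. By move B, the following block is $N=[1,f]$ with $f\ge3$. Write $N'=[p,f']$ and $N''=[2,f'']$ for the blocks after the blinker at the next two times. The second time is again phase II, so $f''\ge4$. Lemma 2 gives $p=3$ if $f\ge4$, and $p\ge4$ if $f=3$.

In phase I the blinker gives the run of starts $\{1\}$ and the run of ends $\{0,1\}$. The digit rules then give $\sigma''_2=+$ and $\sigma''=0$ on $[3,p-1]$.

If $N'$ were a singleton, then $\sigma''_p=-$, contradicting $f''\ge4$. So $\sigma''_p=+$. The sign $\sigma''_{p+1}$ is $-$ if $N'$ has span 1, and 0 if $N'$ is long.

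*Case 1: at some phase II, $f\ge4$.* Then $p=3$ and $f'\ge f-1$. Span 1 would give $f''=3$, so $N'$ is long. Then $\sigma''_4=0$, so $f''\ge5$. Together with Lemma 2 this gives $f''\ge f'-1$. The same case therefore recurs, and $N$ is persistent.

*Case 2: $N$ has span 2 at every phase II.* Then $f=3$ and $f''=4$, so $p=4$. Since $\sigma'_4=+$, the gap $g$ after $N$ is at least 2. Since $N'$ is not a singleton, the move there is B. So $N$ is followed by a singleton at $3+g$, and $f'\ge3+g$. These facts hold at every phase II.

If $f'=5$, then $\sigma''_5=-$, and the gap after $N''$ would be 1. If $f'\ge7$, then $\sigma''_6=+$, contradicting $f''=4$. Hence $f'=6$ and $\sigma''_5=\sigma''_6=0$.

It follows that $g\le3$ at every phase II, and $g\ge3$ at every phase II after the first. So from then on $N$ is followed by the singleton $\{6\}$, and $N''$ by $\{7\}$. By Lemma 2, $\sigma''_7=-$ is possible only if $N'=[4,6]$ is followed by $\{7\}$. That singleton is a blinker, and $N$ is a link. ∎

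Call a pattern a **limit pattern** if it reappears after four double steps, shifted by two places. To list these, give each gap a weight $\rho$. A gap $g$ between long blocks has $\rho=g-1$. A gap of 1 or 2 beside a singleton has $\rho=0$ or $3$ respectively. For a block of span $\ell$ whose two gaps have weights $\rho,\rho'$, put $\Lambda=2\ell+\rho+\rho'$.

**Theorem 2.** *Every trapped integer reaches a limit pattern. The limit patterns are exactly the antisymmetric patterns with the following properties.*

1. *Every block is long or a singleton, and no two singletons are adjacent.*
2. *Every gap between long blocks is at most 4. Every singleton has gap 1 on one side. On the other side it has gap 2, or gap 3 toward a link.*
3. *Every finite long block other than a link has $\Lambda\ge9$, or else has $\Lambda=8$ and lies between two long blocks with gaps differing by 2.*

*Proof.* Start from the first block and apply Lemmas 3 and 4 repeatedly, moving to the right. The number of blocks is bounded, since all starts and ends stay within a bounded distance of the center. After finitely many applications we reach the last block. From then on every start and end advances two places in four units of time, and properties 1 and 2 hold.

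Consider a finite long block that is not a link. By Lemma 2 and the proof of Lemma 4, its two ends move as prescribed exactly when, at all times,

$$\ell\ge2,\qquad\text{and}\qquad \ell\ge3\ \text{ whenever an adjacent gap is }1.\tag{5}$$

The weight $\rho$ cycles through $0,3,2,1$ at a wall and through $0,3$ beside a blinker, while $\Lambda$ stays constant. So Eq.(5) says that $\Lambda\ge\rho+\rho'+4$ always, and $\Lambda\ge\rho+\rho'+6$ when $\rho\rho'=0$.

If $\Lambda$ is odd, the weights $\{0,3\}$ occur, and the condition is $\Lambda\ge9$. If $\Lambda$ is even, the weights $(3,3)$ occur and the condition is $\Lambda\ge10$, with one exception. For two walls whose gaps differ by 2, only $\{0,2\}$ and $\{1,3\}$ occur, and the condition is $\Lambda\ge8$. This is property 3.

Conversely, suppose properties 1–3 hold. Then Eq.(5) holds in all four phases. Lemma 2 and the computations in Lemma 4 show that every wall, blinker and link makes its prescribed move. ∎

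The example in the table has gaps 3, 1, 3 separated by blocks of span 3. Here $\Lambda=8$, so it is a limit pattern.

There are many others. For even $n\ge8$, take all gaps equal to 1, and put $\lfloor(n-8)/14\rfloor$ finite blocks in each half, each of span 5 or 6. Each such pattern belongs to a trapped $n$-digit integer. Different limit patterns of the same length never merge, because they are periodic. This gives at least $2^{\lfloor(n-8)/14\rfloor}$ pairwise disjoint diverging trajectories.

## The middle digits

Theorem 2 and Lemma 1 give the form $10(9)_KW(0)_L$ for the trapped terms, with $K$ and $L$ increasing by 2 every 8 steps. Subtracting the reversal gives the other form in Theorem 1(d). Indeed, the extra columns $9-0$ produce 9s, and the extra columns $0-9$ produce 0s and pass on the borrow. Thus (c) implies (a) and (d). Also (d) gives $n_i/i\to1/2$, and hence (b).

The middle gap of a limit pattern separates two mirror-image blocks. They cannot both be singletons, so the gap is a wall, with $r+s=n-1$.

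Suppose the block on its left is $+$. Then $y'=9$ on $[r,s-1]$ and $y'_s=8$. The next center is at $n/2=s-(g-1)/2$. So the gaps $g=2,1,4,3$ produce terms with middle digits $98,\ 8,\ 99,\ 9$, and with middle gaps $1,4,3,2$.

In the subtraction that follows each term, the middle columns receive a borrow, because the next nonzero sign to their right is $-$. They become $08,\ 9,\ 99,\ 9$. This is Eq.(2).

If the block on the left is $-$, the digits are complemented and no borrow arrives. This gives Eq.(3).

The next proof uses a long block as a barrier, in the manner of the blocking words of cellular automata (Kůrka, 1997).

**Theorem 3.** *Among trapped $n$-digit integers, each rhythm has share $1/2+O(e^{-cn})$ for some $c>0$.*

*Proof.* A *window* is a set of 8 consecutive positions left of the center that carry the same nonzero sign. Consider the integers whose last window starts at some $j$, and which have a nonzero sign in $[4,j-1]$.

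The digit pairs $(y_i,x_i)$ left of the center are independent. So all but a fraction $O(e^{-cn})$ of the $n$-digit integers have two disjoint windows beyond position 3, and belong to this class. The exceptions are also negligible among trapped integers, since these include all integers of the form $1999\cdots0000$.

On this class, reverse the digits in positions $j,\dots,n-1-j$. This negates the signs in those positions and fixes the others. It is an involution of the class, and it preserves being trapped. We show that it exchanges the rhythms.

Let $P$ be the block containing the window, and $P^*$ its mirror image. As long as $P$ has span at least 3, Lemma 2 gives it a successor containing $[p+2,r-1]$. During that time the inequality of Lemma 3 applies to both $P$ and $P^*$. So neither end of $P$ loses more than two places relative to the center. Its initial span is at least 7, so by induction its span is always at least 3.

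No run of starts or ends crosses $P$ or $P^*$. The gaps between these two blocks therefore evolve independently of everything outside, and independently of the sign of $P$. The involution keeps these gaps and reverses the signs of the blocks around them. Hence it exchanges Eq.(2) and Eq.(3). ∎

## Trajectories outside the trap

It remains to show that (a) and (b) each imply (c). Take a diverging trajectory and discard its first terms, so that every term has at least 8 digits.

A term has *type* $(a,z)$ if its first digit is $a$ and its last is $z$. An addition *overflows* if it increases the length. We use three facts.

**(F1)** A subtraction from type $(a,a)$ loses digits and gives last digit 0. From type $(z+1,z)$ it gives last digit 9, and it either loses digits or gives type $(1,9)$. A subtraction that keeps the length gives a type with $a+z\le10$.

**(F2)** An overflow requires $a+z\ge9$ and gives type $(1,(a+z)\bmod10)$.

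**(F3)** An addition with no carry gives a palindrome. An addition with a carry but no overflow is followed by a subtraction, from a type with $a-z\le1$.

To see (F3), let $c_i=y_i+x_i$, and let $k$ be the first index with $c_k\ge10$. The reversal of the sum begins with $c_0\cdots c_{k-1}$. The sum itself begins with that number plus 1.

By (F2), two consecutive overflows force the run of additions to end with types $(1,9)\to(1,0)$.

**Lemma 5.** *A run of additions is finite, and at most two of its overflows are doublings of palindromes.*

*Proof.* Let a palindrome begin with digits $a\ge5$ and $b$. Put $\bar b=2b$ for $b\le4$, and $\bar b=2b-9$ otherwise. In the addition after its doubling, the first two column sums are

$$a'=2a-9,\qquad b'=a'+\bar b.\tag{6}$$

A further palindrome can be doubled in the run only if this addition has no carry. It then gives a palindrome beginning with $a',b'$. Start from the first overflowing doubling.

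- If $a=5$, the double ends in 0 and the run stops. If $a=7$, then $a'=5$ and it stops after the second.
- If $a=8$ or $9$, then $b'\ge a'\ge7$. After the second doubling, Eq.(6) gives a carry.
- If $a=6$, then $a'=3$. To continue we need $b'\in\{3,4\}$, so the next palindrome begins with 66 or 68. Its doubling overflows, and Eq.(6) gives column sums $3,6$ or $3,10$. In either case a carry without overflow ends the run.

Every other overflow is the first addition of the run or directly follows an overflow. So there are finitely many overflows, and the increasing run is finite. ∎

Divide the trajectory into **rounds**, each consisting of $h\ge1$ subtractions followed by a full run of $q$ additions. By (F2) and (F3), every round after the first starts from a type with $a-z\le1$.

Suppose a round loses $\lambda$ digits and has $v$ overflows. Its gain is $G=v-\lambda$. Define its deficit as $\delta=h+q-2G$.

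**Lemma 6.** *Every round after the first has $\delta\ge2$ and $G\le3$, except for two **fast** kinds with $\delta=0$:*

- *a **plain round**, consisting of the two steps of Lemma 1, with $G=1$;*
- *a **nine round**, with $h=\lambda=1$, whose difference has type $(9,9)$, and with $G=2$ or $3$.*

*Proof.* If the first subtraction keeps the length, the round is plain by (F1). Assume that it loses digits.

Suppose no two overflows are consecutive. Then $2v\le q+1$, and $v\le3$ by Lemma 5. Hence $\delta\ge2$ and $G\le2$.

Otherwise the run ends with $X\to(1,9)\to(1,0)$, where $X$ has $a+z=9$. Trace it backward using (F2) and (F3). Within the run, a term with $a+z=9$ can come only from type $(9,9)$, and type $(9,9)$ only from a term with $a+z=9$.

Let $k$ be the number of terms of type $(9,9)$. A second such term is a palindrome with second digit at least 8, and Eq.(6) then rules out a third. So $k\le2$, $v=k+2$ and $G\le3$.

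If the run starts with $a+z=9$, then $q=2k+2$. Also $h\ge2$, because the last digit is neither 0 nor 9. So $\delta=h+2\lambda-2\ge2$.

If the run starts at type $(9,9)$, then $q=2k+1$ and $\delta=h+2\lambda-3$. The last subtraction loses digits by (F1), so $h\ge2$ implies $\lambda\ge2$. Thus $\delta\ge2$ unless $h=\lambda=1$. ∎

**Lemma 7.** *Suppose no term is trapped. Then two plain rounds are never consecutive, and any string of consecutive fast rounds gains at most 8 digits.*

*Proof.* For the first term of a round, put $t_i=y_i-x_i$. A fast round needs $t_0=1$ and $t_1\ge-1$. A nine round needs $t_1\in\{-1,0\}$. Call a term *ready* if it begins with 109 or 110 and ends with 00.

*After a plain round.* Use Eq.(4). If the first block ended at $r=1$, the result has $t_1=-9$. If $r\ge2$, the result begins with 109 and is ready. In that case, as no term is trapped, $r=2$ and the result ends with 900. So $t_1=t_2=0$, and a second plain round would start from a trapped term.

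*After a nine round.* Write its last term of type $(9,9)$ as $9y\cdots x9$. The addition after the next one has second column sum

$$c=8+l+((x+y+1)\bmod10),$$

where $l$ is the carry out of the column $y+x$. The column with sum $c$ must produce a carry. Two cases will be needed.

- If $x+y\ge10$, then $c=x+y$. The following term begins with 10 and ends with the digits $x+y-10$ and 9. The round ends with $t_1=9-x-y$.
- If $x+y\in\{0,9\}$, then $c=9$. The following term begins with 100 and ends with 99. The round ends at a ready term.

If $G=3$, then $x=y\ge8$, and the new $t_1$ is at most $-7$. If $G=2$, then $9y\cdots x9$ is the difference itself, and $y\le x$. A round starting with $t_1=-1$ has $x=y=0$ and ends ready. A round starting with $t_1=0$ has $x=9$, and it ends ready or with $t_1=-y\le-1$.

Finally, a nine round from a ready term must start from $109\cdots00$, with $t_2=0$ and a borrow from that column. Then $x=y=9$, and the new $t_1$ is $-9$.

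So a string has at most two nine rounds before it stops or reaches a ready term, and it continues past them only if each gains 2. After that it has at most one plain round and one nine round. Its gain is at most $2+2+1+3=8$. ∎

**Completion of the proof of Theorem 1.** Under (a), all late rounds are plain, so Lemma 7 gives (c).

Now suppose no term is trapped. Group each round that is not fast with the string of fast rounds just before it. A group has gain $G\le11$ and takes at least $2G+2\ge24G/11$ steps. Within a group, the length exceeds its starting value by a bounded amount. Hence $n_i\le11i/24+O(1)$, and (b) fails. ∎

## What remains open

We have not settled whether every diverging trajectory has length 8 in the sense of Theorem 1(d). An exception would have to lose digits infinitely often and gain at most 11/24 of a digit per step in the long run. If none exists, Theorem 2 describes all divergence in Eq.(1). The question of Almirantis and Li (2024), whether there are infinitely many cycle lengths, also remains open.
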